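\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\Pi_+}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Om}{\boldsymbol\Omega}

\title[Linear Radial Escape at All Large Times]
{Linear Radial Escape at All Large Times for Anti-Parallel Axisymmetric Euler Flows: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider axisymmetric Euler flows without swirl whose vorticity is
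compactly supported, odd in \(z\), and of one sign for \(z>0\).
Cao, Fan and Qin proved that the radial moment of such a flow grows
faster than \(t^{3/2}(\log t)^{-5/2}\), and that the outer radius of the
vorticity is at least of order \(t\) on most of each large dyadic time
interval. We give a short proof of a stronger statement: for every
large \(t\),
\[
 \iint_{\{r>ct,\ z>0\}}r\,|\omega(r,z,t)|\dd r\dd z
 \ge c\Bigl(\frac{t}{\log t}\Bigr)^{1/2}.
\]
Thus the outer radius, and for patches the vorticity maximum, grows at
least linearly with no exceptional times, and the radial moment is at
least of order \(t^{3/2}(\log t)^{-1/2}\). The proof consists of one
integration by parts, applied to three weights, and a pointwise bound
for the stream function.
\end{abstract}

\maketitle

\section{Introduction and main results}

The vorticity \(\Om=\nabla\times u\) of an ideal incompressible fluid in
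\(\R^3\) obeys
\begin{equation}\label{eq:euler}
 \partial_t\Om+(u\cdot\nabla)\Om=(\Om\cdot\nabla)u,\qquad
 u=\nabla\times(-\Delta)^{-1}\Om .
\end{equation}
For axisymmetric flows without swirl,
\(\Om=\omega(r,z,t)\mathbf e_\theta\), and \(\omega/r\) is constant along
particle paths. Solutions with bounded \(\omega/r\) and suitable decay
exist for all time \cite{UY,Danchin}, and their vorticity can grow only
by moving away from the axis. The standard example is the head-on
collision of two rings of opposite sign, for which Childress
\cite{Childress} and Childress--Gilbert--Valiant \cite{CGV} predicted
the rate \(t^{4/3}\). Lim--Jeong \cite{LJ} proved the corresponding
upper bound. A recent preprint of del Pino--Juneman--Musso--Wei
\cite{DJMW} constructs a particular pair of patches that attains it.

We are concerned with lower bounds that hold for \emph{every}
anti-parallel datum. They are usually stated for the radial moment
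\(P(t)\) and the outer radius \(\mathcal R_\omega(t)\), both defined in
\eqref{eq:PR} below. Choi--Jeong \cite{CJ} showed that \(P\) increases
at a polynomial rate. The rate was raised by Gustafson--Miller--Tsai
\cite{GMT} and by Egamberganov--Yao \cite{EY}, who expressed the
derivatives of the moments as quadratic integrals of the velocity.
The best bounds known to us are those of Cao--Fan--Qin \cite{CFQ};
see Table~\ref{tab:bounds}.

\begin{table}[ht]
\centering
\caption{Lower bounds for general anti-parallel data}\label{tab:bounds}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\toprule
Reference & \(P(t)\) & \(\mathcal R_\omega(t)\)\\
\midrule
Choi--Jeong \cite{CJ} & \(t^{2/15-\varepsilon}\) & \(t^{1/15-\varepsilon}\)\\
Gustafson--Miller--Tsai \cite{GMT} & \(t^{3/4-\varepsilon}\) & \(t^{3/8-\varepsilon}\)\\
Egamberganov--Yao \cite{EY} & \(t/\log t\) & \((t/\log t)^{1/2}\)\\
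Cao--Fan--Qin \cite{CFQ} & \(t^{3/2}(\log t)^{-5/2}\)
 & \(t^{3/4}(\log t)^{-5/4}\), and \(t\) at most times\\
Theorem~\ref{thm:main} & \(t^{3/2}(\log t)^{-1/2}\) & \(t\) at all large times\\
\bottomrule
\end{tabular}
\end{table}

The proof in \cite{CFQ} combines two monotone mixed moments, a third
multiplier with a slowly varying cutoff, a spherical-harmonic expansion,
and \(L^p\) bounds for a logarithmic kernel. It then bounds \(P'\) from
below through a near--far decomposition of the Biot--Savart kernel.
We keep the first mixed moment and a variant of the third multiplier,
and we need none of the other tools. The main new observation is that
the first moment of the vorticity outside a large cylinder is almost
non-decreasing. It is therefore enough to find vorticity at distance
of order \(T\) from the axis at \emph{some} time before \(T\).

\subsection{Setting and main results}
Write \(u=u^r\mathbf e_r+u^z\mathbf e_z\),
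\(\omega=\partial_zu^r-\partial_ru^z\), and
\(\Pp=\{(r,z):r>0,\ z>0\}\). As in \cite{CFQ}, the datum
\(\omega_0\not\equiv0\) has compact support and satisfies
\begin{equation}\label{eq:data}
 \omega_0(r,-z)=-\omega_0(r,z),\qquad
 \omega_0\le0\ \text{ in }\Pp,\qquad
 \omega_0,\ \frac{\omega_0}{r}\in L^1(\R^3)\cap L^\infty(\R^3).
\end{equation}
Let \(\omega\) be the global solution of \eqref{eq:euler} with this
datum. On \(\Pp\) we put \(w:=-\omega\ge0\) and
\begin{equation}\label{eq:PR}
 P(t):=\iint_{\Pp}r^2w\dd r\dd z,\qquad
 \mathcal R_\omega(t):=\inf\{R>0:\ w(\cdot,t)=0\text{ a.e. in }\{r>R\}\}.
\end{equation}
The quantity that we estimate is the exterior first moment
\[
 J(R,t):=\iint_{\Pp\cap\{r>R\}}r\,w(r,z,t)\dd r\dd z .
\]

\begin{theorem}\label{thm:main}
There are \(c>0\) and \(t_0>1\), determined by \(\omega_0\), such that
\begin{equation}\label{eq:main}
 J(ct,t)\ge c\Bigl(\frac t{\log t}\Bigr)^{1/2}
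 \qquad\text{for every }t\ge t_0 .
\end{equation}
In particular, for every \(t\ge t_0\),
\begin{equation}\label{eq:main-PR}
 \mathcal R_\omega(t)\ge ct,\qquad
 P(t)\ge c^2\,t^{3/2}(\log t)^{-1/2}.
\end{equation}
\end{theorem}

This contains all four assertions of the main theorem of \cite{CFQ}.

\begin{corollary}[{\cite[Theorem~1.1]{CFQ}}]\label{cor:CFQ}
As \(t\to\infty\),
\[
 \frac{P(t)[\log(2+t)]^{5/2}}{(1+t)^{3/2}}\to+\infty,\qquad
 \frac{\mathcal R_\omega(t)[\log(2+t)]^{5/4}}{(1+t)^{3/4}}\to+\infty .
\]
For each \(\eta\in(0,1)\) there are \(c_\eta>0\) and \(T_\eta>1\) with
\[
 |\{t\in[T,2T]:\mathcal R_\omega(t)\ge c_\eta t\}|\ge(1-\eta)T
 \qquad(T\ge T_\eta),
\]
and for each \(A>0\),
\[
 \lim_{T\to\infty}T^{-1}
 |\{t\in[T,2T]:\mathcal R_\omega(t)\ge At(\log t)^{-2}\}|=1 .
\]
\end{corollary}

It also sharpens the vorticity bounds of
\cite[Theorems~1.3 and~1.4]{CFQ}.

\begin{corollary}\label{cor:Lp}
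There is \(c'>0\) such that, for all \(t\ge t_0\) and \(1\le p\le\infty\),
\[
 \|\Om(t)\|_{L^p(\R^3)}\ge c'(t/\log t)^{1/2}.
\]
If \(\omega_0=-r\ind_{D_0}\) in \(\Pp\) for a bounded measurable set
\(D_0\), then moreover
\[
 \|\Om(t)\|_{L^p(\R^3)}\ge ct\,(t\log t)^{-1/(2p)},\qquad
 \|\Om(t)\|_{L^\infty(\R^3)}=\mathcal R_\omega(t)\ge ct .
\]
\end{corollary}

\subsection{Three weights and proof strategy}
Let \(\varrho=(r^2+z^2)^{1/2}\). The proof has four steps.

\begin{itemize}
\item \textbf{The mixed moment.}
The integral of \(w\) against \(\Phi=\int_0^z(r^2+s^2)^{1/2}\dd s\) does
not increase. This fact and the underlying multiplier identity are due
to Cao--Fan--Qin \cite[Lemma~3.1 and Proposition~3.2]{CFQ}; the identity
for the weights \(r^2\) and \(z\) is in \cite{EY}. We reprove both in
the form of inequalities, for which \(\Phi\) needs no regularization.

\item \textbf{Energy leaves balls.}
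The weight \(z(\sqrt{R^2+\varrho^2}-R)\) shows that the kinetic energy in
\(\{\varrho\le R\}\), averaged over \([0,T]\), is \(O(\sqrt{R/T})\).
This is an estimate of Morawetz type \cite{Morawetz}. The idea of
pairing \(\Phi\) with a weight that behaves like \(z\varrho^2/R\) near
the origin also comes from \cite{CFQ}. Our choice requires no cutoff.

\item \textbf{Exterior energy requires exterior vorticity.}
The energy equals \(\iint\psi w\), where \(\psi\) is the stream function.
An argument in the manner of Brezis--Gallouet \cite{BG} gives
\(|\psi|\le C\sqrt{r\log(2+r)}\). Hence \(J(R,t)\) is at least of order
\((R/\log R)^{1/2}\) whenever little energy lies in
\(\{\varrho\le4R\}\). A similar implication is obtained from kernel
estimates in the proof of \cite[Theorem~1.3]{CFQ}.

\item \textbf{Exterior vorticity does not return.}
A cutoff of the weight \(r\) shows that the exterior first moment loses
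at most \(C/R^2\) per unit time. For \(R\sim T\) the total loss on
\([0,T]\) is \(O(1/T)\), which is negligible. Truncated moments are a
classical tool in confinement problems \cite{Marchioro,ISG}, where they
limit outward motion. Here they limit inward motion.
\end{itemize}

\noindent\textbf{Organization of the paper:}
Section~\ref{sec:prelim} recalls the basic properties of the solution and
bounds the stream function. Section~\ref{sec:proof} carries out the four
steps and deduces the results above.

\section{Preliminaries}\label{sec:prelim}

From now on we write
\[
 u=(a,b):=(u^r,u^z),\qquad u^\perp:=(-b,a),\qquad X:=(r,z).
\]
Gradients are taken in \((r,z)\), and subscripts \(r,z\) denote
derivatives. Double integrals are over \(\Pp\), or the indicated part of
it, with respect to \(\mathrm dr\dd z\). The constants \(C\) depend only
on \(\omega_0\).

\subsection{Transport and moments}
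We use Danchin's theorem \cite{Danchin}: if an axisymmetric datum without
swirl has \(\omega_0\in L^{3,1}\cap L^\infty(\R^3)\) and
\(\omega_0/r\in L^{3,1}(\R^3)\), then \eqref{eq:euler} has a unique global
solution with \(\Om\in L^\infty_{\rm loc}([0,\infty);L^{3,1}\cap L^\infty)\).
The solution is axisymmetric without swirl, and \(\omega/r\) is
transported by its flow. The hypotheses follow from \eqref{eq:data}.

We recall the standard consequences. On bounded time intervals \(u\) is
bounded and log-Lipschitz, so its flow preserves volume and the support
of \(\omega\) stays bounded. The norms of \(\omega/r\) in \(L^1(\R^3)\)
and \(L^\infty(\R^3)\) are constant. By the Biot--Savart law,
\(u(t)\in W^{1,p}(\R^3)\) for \(2\le p<\infty\), locally uniformly in
\(t\), and \(|u|=O(\varrho^{-2})\) at infinity for each \(t\). In
particular, the velocity equation may be tested with \(u\). The symmetry
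in \(z\) persists by uniqueness, so \(\Pp\) is invariant, \(w\ge0\), and
\begin{equation}\label{eq:basic}
 w=b_r-a_z,\qquad a_r+b_z=-\frac ar,\qquad a(0,z,t)=b(r,0,t)=0 .
\end{equation}
The kinetic energy is conserved. We denote it and its local version by
\[
 E_0:=\iint r|u|^2>0,\qquad E(R,t):=\iint_{\{\varrho\le R\}}r|u|^2 .
\]
Finally, the flow transports the measure
\(w\dd r\dd z=(w/r)\,r\dd r\dd z\). Hence, for
\(\phi\in C^1([0,\infty)^2)\), the moment \(M_\phi(t):=\iint\phi w\) is
locally Lipschitz and
\begin{equation}\label{eq:transport}
 M_\phi'(t)=\iint w\,u\cdot\nabla\phi\qquad\text{for almost every }t .
\end{equation}

\subsection{Logarithmic bound for the stream function}
Let
\begin{equation}\label{eq:psi}
 \psi(r,z,t):=-\int_0^r s\,b(s,z,t)\dd s .
\end{equation}
By \eqref{eq:basic}, \(\nabla\psi=ru^\perp\), and \(\psi=0\) on
\(\partial\Pp\).

\begin{lemma}\label{lem:psi}
For all \((r,z)\in\Pp\) and \(t\ge0\),
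\(\ |\psi(r,z,t)|\le C\sqrt{r\log(2+r)}\).
\end{lemma}

\begin{proof}
If \(x\in\R^3\) is at distance \(r\) from the axis, then any
\(y\in\R^3\) is at distance at most \(r+|x-y|\) from it. Therefore
\begin{equation}\label{eq:u-crude}
 |u(x)|\le\int_{\R^3}\frac{r+|x-y|}{4\pi|x-y|^2}\,
 \Bigl|\frac\omega r\Bigr|(y)\dd y\le C(1+r),
\end{equation}
because both \(|y|^{-1}\) and \(|y|^{-2}\) lie in \(L^1+L^\infty(\R^3)\).

Integrate \(\nabla\psi\) along the segment \((r-s,z+\theta s)\),
\(0\le s\le r\), which ends on the axis. Averaging over
\(\theta\in[0,1]\) gives
\[
 |\psi(r,z)|\le\sqrt2\int_0^r\frac1s\int_0^s
 (r-s)\,|u(r-s,z+y)|\dd y\dd s .
\]
Let \(\delta=r(2+r)^{-3}\). By \eqref{eq:u-crude}, the range \(s<\delta\)
contributes at most \(C\delta r(1+r)\le C\sqrt r\). By Cauchy--Schwarz,
the range \(s>\delta\) contributes at most
\[
 \Bigl(2E_0\int_\delta^r\frac{r-s}{s}\dd s\Bigr)^{1/2}
 \le\bigl(6E_0\,r\log(2+r)\bigr)^{1/2}.\qedhere
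\]
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{The multiplier inequality and the mixed moment}
For a weight \(\phi\), define
\begin{equation}\label{eq:Q}
\begin{aligned}
 Q_\phi&:=u^\perp\cdot(\nabla^2\phi)\,u-\frac ar\,u^\perp\cdot\nabla\phi\\
 &\phantom{:}=\phi_{rz}(a^2-b^2)
 +\Bigl(\phi_{zz}-\phi_{rr}+\frac{\phi_r}r\Bigr)ab-\frac{\phi_z}{r}a^2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:mult}
Let \(\phi\in C^1([0,\infty)^2)\) be of class \(C^2\) on
\(\{r>0,\ z\ge0\}\), with
\[
 |\nabla\phi|=O(1+\varrho),\qquad \phi_r(r,0)\le0,\qquad \phi_z(0,z)\ge0 .
\]
If \(Q_\phi\le q\) in \(\Pp\), where \(q(\cdot,t)\) is integrable for
each \(t\), then \(M_\phi'(t)\le\iint q\) for almost every \(t\).
\end{lemma}

\begin{proof}
Put \(h=(b^2-a^2)/2\). From \eqref{eq:basic},
\[
 wa=(ab)_r+h_z+\frac{ab}r,\qquad wb=h_r-(ab)_z-\frac{a^2}r ,
\]
and consequently
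\[
 w\,u\cdot\nabla\phi
 =(\phi_r\,ab+\phi_z\,h)_r+(\phi_r\,h-\phi_z\,ab)_z+Q_\phi .
\]
Integrate over \([\delta,L]\times[0,L]\), where \(u\) is continuous and
belongs to \(W^{1,2}\), and replace \(Q_\phi\) by \(q\). The outward flux
density on \(z=0\) is \(\phi_ra^2/2\le0\). As \(\delta\to0\), the one on
\(r=\delta\) converges uniformly to \(-\phi_z(0,z)\,b(0,z)^2/2\le0\). The
total flux through the other two sides is \(O(L^{-2})\). Let
\(\delta\to0\), then \(L\to\infty\), and use \eqref{eq:transport}.
\end{proof}

Following \cite{CFQ}, set
\[
 \Phi(r,z):=\int_0^z\sqrt{r^2+s^2}\dd s,\qquad
 \tau:=X\cdot u^\perp=za-rb .
\]
Since \(s\varrho/z\le\sqrt{r^2+s^2}\le\varrho\) for \(0\le s\le z\), we
have \(z\varrho/2\le\Phi\le z\varrho\).

\begin{proposition}\label{prop:Phi}
We have \(Q_\Phi=-\tau^2/(r\varrho)\), and
\(\iint z\varrho\,w\le2M_\Phi(0)\) for all \(t\ge0\).
\end{proposition}

\begin{proof}
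Here \(\Phi_z=\varrho\) and
\(\Phi_r=r\operatorname{arsinh}(z/r)\in[0,z]\), and the latter extends
continuously by zero to \(r=0\). Thus \(\Phi\) is admissible in
Lemma~\ref{lem:mult}. Moreover, \(\Phi_{rz}=r/\varrho\) and
\(\Phi_{zz}=\Phi_r/r-\Phi_{rr}=z/\varrho\), so
\[
 Q_\Phi=\frac{r^2(a^2-b^2)+2rz\,ab-\varrho^2a^2}{r\varrho}
 =-\frac{\tau^2}{r\varrho}.
\]
Lemma~\ref{lem:mult} with \(q=0\) gives \(M_\Phi(t)\le M_\Phi(0)\).
\end{proof}

\subsection{Kinetic energy in a ball}

\begin{proposition}\label{prop:local}
For \(0<R\le T\),
\[
 \frac1T\int_0^TE(R,t)\dd t\le C\Bigl(\frac RT\Bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let \(\ell=(R^2+\varrho^2)^{1/2}\) and \(\zeta=z(\ell-R)\). Then
\[
 \nabla\zeta=(\ell-R)\mathbf e_z+\frac z\ell X,\qquad
 \nabla^2\zeta=\frac{\mathbf e_z\otimes X+X\otimes\mathbf e_z+zI}{\ell}
 -\frac z{\ell^3}X\otimes X .
\]
With \(\sigma=X\cdot u=ra+zb\), the first line of \eqref{eq:Q} gives
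\[
 Q_\zeta=\frac1\ell\Bigl(\sigma a-\frac{\tau^2}r\Bigr)
 -\frac{z\sigma\tau}{\ell^3}-(\ell-R)\frac{a^2}r .
\]
Insert \(\ell-R=\varrho^2/(\ell+R)\) and the identities
\[
 \sigma a=r|u|^2+b\tau,\qquad
 \frac{\varrho^2a^2}r=r|u|^2+2b\tau+\frac{\tau^2}r ,
\]
both of which follow from \(za=rb+\tau\). The result is
\[
 Q_\zeta=\frac{R\,r|u|^2}{\ell(\ell+R)}
 -\Bigl(\frac{(\ell-R)\,b}{\ell(\ell+R)}+\frac{z\sigma}{\ell^3}\Bigr)\tau
 -\Bigl(\frac1\ell+\frac1{\ell+R}\Bigr)\frac{\tau^2}r .
\]
For any \(\lambda>0\), the middle term is bounded in absolute value by
\[
 \frac{2|u||\tau|}\ell
 \le\frac{r|u|^2}{\lambda\ell}+\frac{\lambda\tau^2}{r\ell}.
\]
We have \(\ell\ge\max\{R,\varrho\}\) everywhere, and
\(\ell(\ell+R)\le4R^2\) when \(\varrho\le R\). By
Proposition~\ref{prop:Phi}, the weight \(\phi=(\lambda+2)\Phi-\zeta\)
therefore satisfies
\[
 Q_\phi\le\Bigl(\frac1{\lambda R}
 -\frac{\ind_{\{\varrho\le R\}}}{4R}\Bigr)r|u|^2 .
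\]
Lemma~\ref{lem:mult} applies to \(\phi\), because
\(|\nabla\zeta|\le2\varrho\), \(\zeta_r(r,0)=0\), and
\(\zeta_z(0,z)\le2z=2\Phi_z(0,z)\). Also
\(0\le\zeta\le z\varrho\le2\Phi\), so \(M_\phi(T)\ge0\) and
\(M_\phi(0)\le(\lambda+2)M_\Phi(0)\). Integration in time yields
\[
 \frac1{4R}\int_0^TE(R,t)\dd t
 \le(\lambda+2)M_\Phi(0)+\frac{E_0T}{\lambda R}.
\]
Take \(\lambda=(T/R)^{1/2}\ge1\).
\end{proof}

\subsection{From kinetic energy to exterior vorticity}

\begin{proposition}\label{prop:exterior}
For \(R\ge1\) and \(t\ge0\),
\[
 E_0\le2E(4R,t)+\frac CR
 +C\Bigl(\frac{\log(2+R)}R\Bigr)^{1/2}J(R,t).
\]
\end{proposition}

\begin{proof}
We omit \(t\). For \(S>0\), let \(\chi=\min\{1,(2-\varrho/S)_+\}\). Since
\(w=b_r-a_z\) and \(\psi\) vanishes on \(\partial\Pp\), integration by
parts gives
\begin{equation}\label{eq:localized}
 \iint\chi\psi w=\iint\chi\,r|u|^2+\iint\psi\,u^\perp\cdot\nabla\chi .
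\end{equation}
By \eqref{eq:psi}, \(\psi^2\le\frac12r^2\int_0^rs\,b(s,z)^2\dd s\), and so
\(\iint_{\{\varrho\le2S\}}\psi^2/r\le S^2E(2S)\). By Cauchy--Schwarz, the
last integral in \eqref{eq:localized} is at most
\(E(2S)^{1/2}[E(2S)-E(S)]^{1/2}\) in absolute value. Letting
\(S\to\infty\) shows that \(\iint\psi w=E_0\). Taking \(S=2R\) instead
shows that \(\iint\chi\psi w\le2E(4R)\). Hence
\[
 E_0\le2E(4R)+\iint_{\{\varrho>2R\}}|\psi|\,w .
\]
Where \(\varrho>2R\) and \(r\le R\), we have \(z\varrho\ge R^2\), and
\(|\psi|\le CR\) by Lemma~\ref{lem:psi}. By Proposition~\ref{prop:Phi},
this region contributes at most \(C/R\). Where \(r>R\),
Lemma~\ref{lem:psi} gives \(|\psi|\le Cr\,(\log(2+R)/R)^{1/2}\), since
\(\log(2+r)/r\) is decreasing.
\end{proof}

\subsection{From earlier times to the final time}

\begin{proposition}\label{prop:return}
For \(R>0\) and \(0\le t\le T\),
\[
 J(2R,t)\le J(R,T)+\frac{CT}{R^2}.
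\]
\end{proposition}

\begin{proof}
Fix a smooth non-decreasing function \(\beta\) that equals \(0\) on
\((-\infty,1]\) and \(1\) on \([2,\infty)\), and let
\(f(r)=r\beta(r/R)\). Then \(f\) vanishes for \(r\le R\), and
\(0\le f'\le C\), \(|f''|\le C/R\). The weight \(-f\) is admissible in
Lemma~\ref{lem:mult}, and
\[
 Q_{-f}=\Bigl(f''-\frac{f'}r\Bigr)ab
 \le\frac CR\,\ind_{\{r>R\}}|u|^2\le\frac C{R^2}\,r|u|^2 .
\]
Thus \(M_f'\ge-CE_0/R^2\) almost everywhere. It remains to note that
\(J(2R,\cdot)\le M_f\le J(R,\cdot)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(1\le R\le T/8\). Apply Proposition~\ref{prop:exterior} with radius
\(2R\), bound \(J(2R,t)\) by Proposition~\ref{prop:return}, and average
over \(t\in[0,T]\) using Proposition~\ref{prop:local}. This gives
\[
 E_0\le C\Bigl(\frac RT\Bigr)^{1/2}+\frac CR
 +C\Bigl(\frac{\log(2+R)}R\Bigr)^{1/2}
 \Bigl(J(R,T)+\frac T{R^2}\Bigr).
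\]
Take \(R=\varepsilon T\), with \(\varepsilon\in(0,1/8]\) fixed so that
the first term on the right is at most \(E_0/2\). The other terms not
involving \(J\) tend to zero as \(T\to\infty\). Hence there is \(c_1>0\)
such that
\[
 J(\varepsilon T,T)\ge c_1(T/\log T)^{1/2}
\]
for all large \(T\). Since \(J\) is non-increasing in its first argument,
\eqref{eq:main} holds with \(c=\min\{\varepsilon,c_1\}\). Finally,
\(J(ct,t)>0\) forces \(\mathcal R_\omega(t)\ge ct\), and
\(P(t)\ge ct\,J(ct,t)\). This proves \eqref{eq:main-PR}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CFQ}]
By \eqref{eq:main-PR}, the first two quotients are eventually bounded
below by positive multiples of \((\log t)^2\) and \(t^{1/4}\),
respectively. Take \(c_\eta=c\) and \(T_\eta=t_0\). Then both sets of
times are the whole of \([T,2T]\): the first for \(T\ge t_0\), and the
second once also \(A(\log T)^{-2}\le c\).
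\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lp}]
The volume \(V\) of \(\{\Om(t)\ne0\}\) is finite and independent of \(t\).
By H\"older's inequality,
\[
 4\pi J(ct,t)\le\|\Om(t)\|_{L^1(\R^3)}
 \le\max\{1,V\}\,\|\Om(t)\|_{L^p(\R^3)},
\]
which gives the first bound. For a patch, \(w=r\) wherever \(w\ne0\).
Thus \(\|\Om(t)\|_{L^\infty(\R^3)}=\mathcal R_\omega(t)\), and for
\(p<\infty\),
\[
 \|\Om(t)\|_{L^p(\R^3)}^p=4\pi\iint r^pw
 \ge(ct)^{p-1}J(ct,t)\ge(ct)^p(t\log t)^{-1/2}.\qedhere
\]
\end{proof}

\begin{remark}
The logarithm in \eqref{eq:main} comes only from Lemma~\ref{lem:psi}, and
the linear bound for \(\mathcal R_\omega\) is unaffected by it. We do not
claim that the exponents are optimal. The argument does not decide whether
every datum satisfying \eqref{eq:data} reaches the rates
\(\mathcal R_\omega\sim t^{4/3}\) and \(P\sim t^2\) of the example in
\cite{DJMW}.
\end{remark}

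\end{document}
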